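# Generic finiteness of stable non-commutative curves for acyclic quivers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field, $Q$ a finite connected acyclic quiver, and $\mathcal T=D^b(\operatorname{rep}_kQ)$. We use the terminology of [DK1, BD].

- A *derived point* is a subcategory $\langle E\rangle$ with $E$ exceptional.
- A *curve of genus* $l\ge-1$ is a subcategory generated by a strong exceptional pair $(A,B)$ with $\dim\operatorname{Hom}(A,B)=l+1$.
- Given a stability condition $\sigma$, a subcategory is *stable* if all its exceptional objects are $\sigma$-semistable.
- $C_{l,\sigma\sigma}$ is the set of stable curves of genus $l$, and $C_{l,\sigma}$ is the set of genus $l$ curves with infinitely many semistable derived points.
- $\mathfrak D_\sigma$ is the set of semistable derived points lying on no stable curve of positive genus.

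We write $\operatorname{Stab}(\mathcal T)$ for the space of Bridgeland stability conditions with the support property. For Euclidean (extended Dynkin) quivers this property is automatic, so the space is the one used in [BD]. See [WZ] or the remark after Lemma 1.

**Previous results.** Let $Q$ be the triangular quiver $\tilde A_{2,1}$. Bojko and Dimitrov proved that $\{\sigma:|C_{0,\sigma\sigma}|<\infty\}$ and $\{\sigma:|\mathfrak D_\sigma|<\infty\}$ are open and dense [BD, Theorems 6 and 9]. Their proof uses the explicit atlas of $\operatorname{Stab}(\mathcal T)$ from [DK2].

They conjectured the same for $C_{l,\sigma\sigma}$ and $\mathfrak D_\sigma$ for every Euclidean quiver [BD, Conjectures 1 and 2]. They also asked whether $C_{l,\sigma\sigma}$ is finite on a dense open set, for a class of categories containing every $D^b(\operatorname{rep}Q)$ [BD, Question 1].

Dimitrov and Katzarkov showed that a Euclidean quiver has finitely many curves of genus $1$ and none of higher genus [DK1, DK3]. I know of no earlier result on the conjectures for $l\le0$, or for $\mathfrak D_\sigma$, beyond the Kronecker and triangular quivers.

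**New results.** We settle both conjectures and answer the question for all quivers.

**Theorem A.** *Let $Q$ be Euclidean and put $U=\{\sigma:|C_{1,\sigma}|\le1\}$.*

1. *The set $C_{0,\sigma\sigma}$ is finite if and only if $\sigma\in U$, and $U$ is open and dense. Hence Conjecture 1 holds for all $l\ge0$.*
2. *The set $\{\sigma:|\mathfrak D_\sigma|<\infty\}$ is open and contains $U$. Hence Conjecture 2 holds.*
3. *Let $Q'$ be any acyclic quiver. The set of $\sigma$ with finitely many stable subcategories equivalent to $D^b(\operatorname{rep}Q')$ is open. It contains $U$ if $Q'$ is connected and has at least two vertices.*
4. *In the degenerate genus $-1$, the open set $\{\sigma:|C_{-1,\sigma\sigma}|<\infty\}$ is dense if and only if $Q$ has type $\tilde A_{1,1}$, $\tilde A_{2,1}$, $\tilde A_{2,2}$ or $\tilde D_4$.*

**Theorem B.** *Let $Q$ be wild.*

1. *If $Q$ has at most three vertices, there is a dense open set on which $C_{l,\sigma\sigma}$ is finite for every $l\ge-1$.*
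2. *If $Q$ has at least four vertices, then for infinitely many $l$ the set $C_{l,\sigma\sigma}$ is infinite throughout a nonempty open subset of $\operatorname{Stab}(\mathcal T)$.*
3. *Every $l\ge-1$ occurs as in (2) for some quiver with four vertices.*

Dynkin quivers have finitely many derived points, so we obtain the following classification.

**Corollary.** *Question 1 of [BD] has a positive answer for all $l\ge0$ if and only if $Q$ is Dynkin, is Euclidean, or has at most three vertices.*

The question also allows counting modulo a group of autoequivalences. This can only decrease the count, so the trivial group is the decisive case.

The proof of Theorem A needs no atlas. Following [DK3], we pass to a weighted projective line. We then control the semistability of the twists $E(n)$ of a bundle through its fibres (Proposition 5).

## 2. Standard facts

Let $K=K_0(\mathcal T)$ and let $\chi$ be the Euler form. Put $q(v)=\chi(v,v)$ and $(u,v)=\chi(u,v)+\chi(v,u)$. The following facts are standard; see [CB].

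**(Q1)** Every exceptional collection extends to a full one. A collection of length $r$ generates an admissible subcategory, equivalent to the derived category of an acyclic quiver with $r$ vertices. The orthogonals of this subcategory are generated by exceptional collections. An exceptional object is determined up to shift by its class.

**(Q2)** For an exceptional pair $(A,B)$, the space $\operatorname{Hom}^*(A,B)$ is concentrated in at most one degree. Thus $\langle A,B\rangle$ is a curve of genus $|\chi(A,B)|-1$.

For $\sigma=(Z,\mathcal P)$, let $\phi^\pm$ denote the extreme Harder–Narasimhan (HN) phases. We use the following facts from [B, M].

**(S1)** The map $\sigma\mapsto Z\in\operatorname{Hom}(K,\mathbb C)$ is a local homeomorphism. The functions $\phi^\pm(X)$ are continuous in $\sigma$, so semistability is a closed condition. For an interval $I$, the category $\mathcal P(I)$ is closed under extensions and summands.

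**(S2)** For $X\neq0$ there are nonzero maps $A\to X$ and $X\to B$, with $A,B$ stable of phases $\phi^+(X),\phi^-(X)$. Stable objects have endomorphism ring $k$. In a triangle $A\to X\to B$ with $\phi^-(A)>\phi^+(B)$, each nonzero summand of $A$ maps nontrivially to $X$, and $X$ maps nontrivially to each nonzero summand of $B$.

**(S3)** Call an exceptional collection *Ext-exceptional* if $\operatorname{Hom}^{\le0}$ vanishes between distinct members. By (Q1) and shifting, such a collection extends to a full Ext-exceptional one. The latter consists of the simple objects of a finite length heart. Assigning them arbitrary charges in the open upper half-plane gives an open subset of $\operatorname{Stab}(\mathcal T)$. The extension closure of the original collection is a Serre subcategory of this heart, so semistability of its objects can be tested inside it.

**(S4)** Take a stability function on representations of the $m$-Kronecker quiver, and suppose the simple at the source has larger phase than the simple at the sink. Then all exceptional representations are semistable.

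## 3. Twists of bundles

In Sections 3 and 4, $Q$ is Euclidean. Then $\mathcal T\simeq D^b(\operatorname{coh}\mathbb X)$ for a domestic weighted projective line $\mathbb X$, with weights $p_x$ for $x\in\mathbb P^1$. The weights are $(p,q)$ for $\tilde A_{p,q}$, $(2,2,n-2)$ for $\tilde D_n$, and $(2,3,n-3)$ for $\tilde E_n$. All other points have weight $1$.

Write $M(n)=M(n\vec c)$, where $\vec c$ is the canonical element. We call these the *twists* of $M$. We recall the standard structure of $\operatorname{coh}\mathbb X$ from [GL].

**(X1)** The category is hereditary. Every indecomposable object of $\mathcal T$ is a shift of a bundle or of a torsion sheaf. For a bundle $E$ and a torsion sheaf $R$, we have $\operatorname{Hom}(R,E)=0=\operatorname{Ext}^1(E,R)$. Bundles are filtered by line bundles.

**(X2)** Torsion sheaves are fixed by twisting. They form orthogonal uniserial tubes $\mathcal U_x$, with $p_x$ simples in $\mathcal U_x$. An indecomposable in $\mathcal U_x$ is exceptional exactly when its length is less than $p_x$. It has endomorphism ring $k$ exactly when its length is at most $p_x$.

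The indecomposables of length $p_x$ have a common class $\delta$. This class generates the radical of the semidefinite form $q$, and $\chi(v,\delta)=-\chi(\delta,v)=\operatorname{rk}v$. In particular, for torsion sheaves $M,V$ with $[V]=\delta$,
$$\dim\operatorname{Hom}(M,V)=\dim\operatorname{Ext}^1(M,V),\qquad \dim\operatorname{Hom}(V,M)=\dim\operatorname{Ext}^1(V,M).\tag{1}$$

**(X3)** Indecomposable bundles are exceptional, and there are finitely many up to twist. For nonzero bundles $E,F$ and $n\gg0$,
$$\operatorname{Hom}(E,F(n))\ne0,\qquad\operatorname{Ext}^1(F(n),E)\neq0,\qquad\operatorname{Hom}(F(n),E)=0.$$

**(X4)** A linear form vanishing at $x$ gives a natural map $f_x:M(-1)\to M$, nilpotent on each object of $\mathcal U_x$. On a bundle $E$ it is injective. Its cokernel $E_x\in\mathcal U_x$ is the *fibre* of $E$. For distinct points $x_1,\dots,x_{n-m}$ there is an exact sequence
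$$0\to E(m)\to E(n)\to\textstyle\bigoplus_iE_{x_i}\to0.\tag{2}$$
An exact sequence of bundles $0\to A\to E\to B\to0$ splits locally, so $E_x\cong A_x\oplus B_x$. For a line bundle $L$, the fibre $L_x$ is indecomposable of length $p_x$. Hence $[E_x]=(\operatorname{rk}E)\delta$.

**(X5)** The map $L\mapsto(L_x)_x$ is a bijection from line bundles modulo twist to families of indecomposables of length $p_x$, one in each tube.

Suppose the fibres of $L$ and $L'$ differ exactly at $x$. After twisting $L'$, there is an *elementary sequence*
$$0\to L\to L'\to R\to0,\tag{3}$$
where $R\in\mathcal U_x$ is exceptional and $L'(-1)\subset L\subset L'\subset L(1)$. Thus $R$ is a subsheaf of $L_x$ and a quotient of $L'_x$. The subcategory $\langle L,L'\rangle$ is a curve of genus $0$, whose derived points are given by $L,L',R$.

Fix a point of weight $1$ and let $S$ be its simple sheaf.

The first lemma is modelled on the treatment of skyscraper sheaves on $\mathbb P^1$ in [O, M].

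**Lemma 1.** *If $S$ is not semistable, only finitely many indecomposable bundles are semistable.*

*Proof.* Choose nonzero maps $A\to S$ and $S\to B$ with $A,B$ stable and $\phi(A)>\phi(B)$. The only object in the tube of $S$ with endomorphism ring $k$ is $S$, which is not stable. So $A$ and $B[-1]$ are bundles.

Let $E$ be an indecomposable bundle. By (X3), for $n\gg0$ there are nonzero maps $A\to E(n)$ and $E(n)\to B$. For $n\ll0$ there are nonzero maps $A\to E(n)[1]$ and $E(n)[1]\to B$. In either case $E(n)$ is not semistable. There are finitely many $E$ up to twist. ∎

*Remark.* This gives the support property for every locally finite $\sigma$. The classes of stable objects lie in finitely many cosets of $\mathbb Z\delta$, which suffices if $Z(\delta)\ne0$. If $Z(\delta)=0$, Lemma 1 leaves only finitely many such classes.

Let $\Omega$ be the closed set on which $S$ is semistable. For $\sigma\in\Omega$ we use the $\mathbb C$-action to normalize, continuously in $\sigma$, so that
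$$\phi(S)=1,\qquad Z(\delta)=-1.$$
Put $h=\operatorname{Im}Z$. Then $Z(E(n))=Z(E)-n\operatorname{rk}E$. Every nonzero bundle $F$ admits nonzero maps $F\to S$ and $S\to F[1]$. Hence
$$\text{every semistable bundle has phase in }[0,1].\tag{4}$$

**Definition.** For $\sigma\in\Omega$, a nonzero bundle $E$ has *type $+$* if $E_x\in\mathcal P[1,2]$ for all $x$. It has *type $-$* if $E_x\in\mathcal P[0,1]$ for all $x$. It is *balanced* if it has both types.

By (X4), these properties pass to twists and to the factors of a filtration by bundles. Since $Z(E_x)$ is real, the fibres of a bundle of type $\pm$ have only integer HN phases. In Lemmas 3 and 4 we assume $\sigma\in\Omega$.

**Lemma 2.** *Let $E$ be a bundle and $R\in\mathcal U_x$. If $\operatorname{Hom}(E,R)\ne0$, then $\operatorname{Hom}(E_x,R)\ne0$. If $\operatorname{Ext}^1(R,E)\ne0$, then $\operatorname{Hom}(R,E_x)\neq0$.*

*Proof.* If $\operatorname{Hom}(E_x,R)=0$, then $f_x^n$ induces an injection $\operatorname{Hom}(E,R)\to\operatorname{Hom}(E(-n),R)$. If $\operatorname{Hom}(R,E_x)=0$, it induces an injection $\operatorname{Ext}^1(R,E)\to\operatorname{Ext}^1(R,E(n))$. By naturality, both maps vanish once $f_x^n$ kills $R$. ∎

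**Lemma 3.**

(a) *A bundle of type $+$ or $-$ lies in $\mathcal P[0,1]$.*

(b) *The HN factors of a balanced bundle are balanced bundles. In particular, balanced line bundles are semistable.*

*Proof.* Below, $F$ denotes a bundle and $R$ a torsion sheaf. An indecomposable mapping nontrivially to a bundle $E$ has the form $F$, $F[-1]$ or $R[-1]$. An indecomposable receiving a nonzero map from $E$ has the form $F$, $F[1]$ or $R$.

(a) By (4) and Lemma 2, stable objects of the first kind have phase at most $1$. Those of the second kind have phase at least $0$. Apply (S2).

(b) Suppose $E$ is balanced and not semistable. Let $A\to E\to B$ be the triangle in which $A$ is the first HN factor. Then $\phi(A)>0$ and $\phi^+(B)<1$.

A summand $F[-1]$ or $R[-1]$ of $A$ would have phase at most $0$, by (4) and Lemma 2. A summand $F[1]$ or $R$ of $B$ would receive a nonzero map from $S$ or from some $E_x$, and these lie in $\mathcal P(1)$. Both are impossible. So the triangle is an exact sequence of bundles, and $A,B$ are balanced. Induct on the rank. ∎

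**Lemma 4.**

(a) *In an elementary sequence (3), if $L_x\in\mathcal P[0,1]$ and $L'_x\in\mathcal P[1,2]$, then $R\in\mathcal P(1)$.*

(b) *Let $a\in\{0,1\}$. If some indecomposable $V\in\mathcal U_x$ of length $p_x$ lies in $\mathcal P[a,a+1]$, then some such indecomposable lies in $\mathcal P(1)$.*

(c) *Suppose a bundle of type $+$ or $-$ exists. Then a balanced line bundle exists. Moreover, there is $h_0\ge0$ with $h(E)=h_0\operatorname{rk}E$ for all bundles $E$ of either type.*

*Proof.* (a) Let $M$ be a stable sheaf. We use $L'_x\twoheadrightarrow R\hookrightarrow L_x$ and the right exactness of $\operatorname{Ext}^1$.

- If $\operatorname{Hom}(M,R)\ne0$, then $\operatorname{Hom}(M,L_x)\neq0$, so $\phi(M)\le1$.
- If $\operatorname{Ext}^1(M,R)\ne0$, then $M$ is torsion and $\operatorname{Ext}^1(M,L'_x)\ne0$. By (1), $\phi(M)\le2$.
- If $\operatorname{Hom}(R,M)\neq0$, then $\operatorname{Hom}(L'_x,M)\ne0$, so $\phi(M)\ge1$.
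- If $\operatorname{Ext}^1(R,M)\ne0$, then $\operatorname{Ext}^1(L_x,M)\neq0$. By (1) or (4), $\phi(M)\ge0$.

By (S2), $\phi^+(R)\le1\le\phi^-(R)$.

(b) If $V$ is semistable, its phase is $1$, since $Z(V)=-1$. Otherwise its HN triangle is $A\to V\to B$, with $A\in\mathcal P(a+1)$ and $B\in\mathcal P(a)$. We claim this is an exact sequence in $\mathcal U_x$.

First, $A$ has no summand $M[-1]$ with $M\ne0$ torsion. Such an $M$ would have phase $a+2$ and, by (S2) and (1), would map nontrivially to $V$. Likewise, $B$ has no summand $M[1]$ with $M\neq0$ torsion.

If $a=1$, then (4) excludes bundle summands of $A$, so $A\in\mathcal U_x$. Then $B=\operatorname{coker}\oplus\ker[1]$ for the map $A\to V$, and the kernel vanishes by the preceding paragraph. If $a=0$, then (4) gives $B\in\mathcal U_x$. Then $A=\ker\oplus\operatorname{coker}[-1]$ for the map $V\to B$, and the cokernel vanishes. This proves the claim.

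Rotating the composition series of $V$ gives an indecomposable $V'$ of length $p_x$ with an exact sequence $0\to B\to V'\to A\to0$. It lies in $\mathcal P[a,a+1]$.

If $V'$ were not semistable, the claim would give its HN sequence $0\to A'\to V'\to B'\to0$. Since $V'$ is uniserial, $A'\subset B$ or $B\subset A'$. This yields a nonzero map $A'\to B$ or $A\to B'$, from phase $a+1$ to phase $a$, which is impossible. So $V'\in\mathcal P(1)$.

(c) There is a line bundle of type $+$ or $-$. So (b) and (X5) give a balanced line bundle $L$. Put $h_0=h(L)\ge0$.

Given a line bundle of type $+$, change the fibres of $L$ into its fibres one point at a time, using elementary sequences. By (a), no step changes $h$. For type $-$, use elementary sequences in the opposite direction. The statement for higher rank follows by filtering by line bundles. ∎

For an indecomposable bundle $E$, define
$$\begin{aligned}
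\Sigma(E)&=\{\sigma: E(n)\text{ is semistable for all }n\},\\
\Sigma^\pm(E)&=\{\sigma:E(\pm n)\text{ is semistable for infinitely many }n>0\},\\
\Delta^\pm(E)&=\{\sigma\in\Omega: h(E)=0\text{ and }E\text{ has type }\pm\}.
\end{aligned}$$
By (S1), the sets $\Sigma(E)$ and $\Delta^\pm(E)$ are closed.

**Proposition 5.** *Let $E$ be an indecomposable bundle and $L$ a line bundle.*

(a) *We have $\Sigma^\pm(E)=\Sigma(E)\cup\Delta^\pm(E)$, so this set is closed. On it, $E$ has type $\pm$ and $E(\pm n)$ is semistable for all $n\gg0$.*

(b) *We have $\Sigma(L)=\{\sigma\in\Omega:L\text{ is balanced}\}$.*

(c) *The sets $\Sigma^\pm(L)\setminus\Sigma(L)$ are closed.*

(d) *If $L$ is a factor of a line bundle filtration of $E$, then $\Sigma^\pm(E)\subset\Sigma^\pm(L)$.*

*Proof.* (a) Let $\sigma\in\Sigma^\pm(E)$. By Lemma 1, $\sigma\in\Omega$. If $E(m)$ and $E(n)$ are semistable with $m<n$, then (2) gives, for every $x$,
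$$E_x\in\mathcal P[\phi(E(n)),\ \phi(E(m))+1].$$
By (4), the phases of semistable twists $E(n)$ tend to $1$ as $n\to+\infty$ and to $0$ as $n\to-\infty$. For the sign $+$, let $n\to+\infty$ to get $E_x\in\mathcal P[1,\phi(E(m))+1]$. For the sign $-$, let $m\to-\infty$ to get $E_x\in\mathcal P[\phi(E(n)),1]$. So $E$ has type $\pm$. If $h(E)=0$, then $\sigma\in\Delta^\pm(E)$.

Suppose $h(E)>0$. Then semistable twists of $E$ have phase in $(0,1)$. The fibres have integer HN phases, so the bounds above show that $E$ is balanced. Also $h_0>0$, so all balanced bundles lie in $\mathcal P(0,1)$, by Lemmas 3 and 4(c).

Assume some $E(n)$ is not semistable. By Lemma 3(b) there is an exact sequence of balanced bundles $0\to A\to E(n)\to B\to0$ with $\arg Z(A)>\arg Z(B)$. Its twist by $j$ is exact in the heart $\mathcal P(0,1]$. On charges of balanced bundles, this twist acts by the shear
$$z\mapsto z-j\operatorname{Im}(z)/h_0,$$
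which preserves the order of arguments. So no twist of $E$ is semistable, a contradiction. Hence $\sigma\in\Sigma(E)$.

Conversely, let $\sigma\in\Delta^\pm(E)$. By Lemma 3(a) and $h(E)=0$, a non-semistable twist $E(n)$ has HN phases exactly $0$ and $1$. Let $F_1,\dots,F_s$ represent the indecomposable bundles modulo twist.

For the sign $+$, choose a nonzero map $E(n)\to B$ with $B$ stable of phase $0$. By (4) and Lemma 2, $B$ is a bundle. Since $\operatorname{Re}Z(B)>0$, we have $B=F_i(j)$ with $j$ bounded above independently of $n$. By (X3), this is impossible for $n\gg0$.

For the sign $-$, choose a nonzero map $A\to E(n)$ with $A$ stable of phase $1$. Again $A$ is a bundle $F_i(j)$, now with $j$ bounded below. This is impossible for $n\ll0$.

(b) One inclusion follows from (a), and the other from Lemma 3(b).

(c) By (a) and (b), this is the part of $\Delta^\pm(L)$ on which $L$ is not balanced. Fibres at points of weight $1$ lie in $\mathcal P(1)$ by Lemma 4(b). So the set equals
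$$\Delta^\pm(L)\cap\bigcup_{p_x>1}\{\sigma:\phi^+(L_x)-\phi^-(L_x)=1\}.$$
The union is finite, so the set is closed.

(d) On $\Sigma^\pm(E)$, either $E$ is balanced, or $E$ has type $\pm$ and $h_0=0$. The same then holds for $L$. Apply (a) and (b). ∎

## 4. Proof of Theorem A

For a line bundle $L$, put $\mathcal K_L=\langle L,L(1)\rangle\simeq D^b(\mathbb P^1)$. Its derived points are given by the twists of $L$.

These are all the curves of positive genus. Indeed, let $(A,B)$ be a strong exceptional pair with $\chi(A,B)=m\ge2$. Then $0\le q([B]-[A])=2-m$, so $m=2$ and $[B]-[A]=j\delta$ for some integer $j$. Pairing with $A$ gives $j\operatorname{rk}A=1$. So $A$ and $B$ are shifts of some $L$ and $L(1)$.

Call an indecomposable bundle $E$ *recurrent* if $\sigma\in\Sigma^+(E)\cup\Sigma^-(E)$. Then $\mathcal K_L\in C_{1,\sigma}$ exactly when $L$ is recurrent. By (X2) and (X3), all but finitely many semistable exceptional sheaves are recurrent bundles. We claim:

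> $(*)$ If $\sigma\in U$, then either no bundle is recurrent, or all recurrent bundles are twists of one line bundle $L$ and $\mathcal K_L$ is stable.

Suppose a recurrent bundle exists. Lemma 4(c) and Proposition 5 give a stable curve $\mathcal K_L$, which is the only element of $C_{1,\sigma}$. By Proposition 5(d), every recurrent bundle is filtered by twists of $L$. It is therefore an exceptional object of $\mathcal K_L$, and hence a twist of $L$. This proves $(*)$.

**Part (2).** The locus where $\mathfrak D_\sigma$ is infinite is
$$\bigcup_{\pm}\ \bigcup_{\operatorname{rk}E\ge2}\Sigma^\pm(E)\ \cup\ \bigcup_\pm\ \bigcup_{\operatorname{rk}L=1}\big(\Sigma^\pm(L)\setminus\Sigma(L)\big).$$
Here $E$ and $L$ run over indecomposable bundles modulo twist. By Proposition 5, this is a finite union of closed sets. By $(*)$, it misses $U$.

**Part (3).** By (X3), for fixed bundles $E,F$ only finitely many $F(n)$ form an exceptional pair with $E$, in either order. So twisting has finitely many orbits on the subcategories generated by exceptional collections. Only infinite orbits matter. Let $\mathcal B$ have an infinite orbit.

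Then $\mathcal B$ contains at most one twist of each indecomposable bundle. Otherwise (2) gives $S\in\mathcal B$. In that case $\mathcal B^\perp$ contains no nonzero bundle and is fixed by twisting, and hence so is $\mathcal B$.

Thus $\mathcal B$ contains finitely many indecomposable bundles $E_i$, at least one, and finitely many exceptional torsion sheaves $R_j$. By Proposition 5(a), the locus where infinitely many $\mathcal B(n)$ are stable is
$$\Big(\bigcap_i\Sigma^+(E_i)\ \cup\ \bigcap_i\Sigma^-(E_i)\Big)\cap\bigcap_j\{\sigma:R_j\text{ is semistable}\}.\tag{5}$$
This set is closed, which proves openness.

Suppose (5) meets $U$. By $(*)$, $\mathcal B$ contains exactly one indecomposable bundle, a line bundle $L$. So $\mathcal B$ is generated by an exceptional collection consisting of $L$ and torsion sheaves.

Each of these torsion sheaves $R$ is orthogonal to $L$ on both sides. Otherwise, mutating $L$ through $R$ would give an exceptional object of class $\pm([L]-c[R])$ with $c\ne0$, and hence a second bundle in $\mathcal B$. So $\langle L\rangle$ is an orthogonal direct summand of $\mathcal B$. This is impossible when $Q'$ is connected with at least two vertices.

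**Part (1).** By (3), $C_{0,\sigma\sigma}$ is finite on $U$.

Let $\sigma\notin U$. There is a balanced line bundle $L$, and there is a line bundle $M$, not a twist of $L$, with $\sigma\in\Sigma^\varepsilon(M)$ for some sign $\varepsilon$. Choose $x$ with $M_x\not\cong L_x$. Let $L'$ have fibre $M_x$ at $x$ and the fibres of $L$ elsewhere.

Then $L'$ has type $\varepsilon$. Either $M$ is balanced, and then so is $L'$, or $h_0=0$. In both cases $\sigma\in\Sigma^\varepsilon(L')$.

After twisting $L'$, take the elementary sequence $0\to L\to L'\to R\to0$ if $\varepsilon=+$, and $0\to L'\to L\to R\to0$ if $\varepsilon=-$. By Lemma 4(a), $R\in\mathcal P(1)$. So the distinct genus $0$ curves $\langle L,L'\rangle(\varepsilon n)$ are stable for all $n\gg0$.

Hence $U$ is exactly the locus where $C_{0,\sigma\sigma}$ is finite, and it is open by (3).

We have also shown that every $\sigma\notin U$ satisfies
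$$\operatorname{Im}\big(Z(R)\overline{Z(\delta)}\big)=0$$
for one of the finitely many exceptional torsion sheaves $R$. The classes $[R]$ and $\delta$ are linearly independent, so each of these is a nontrivial real polynomial equation in $Z$. By (S1), $U$ is dense.

**Part (4).** The listed quivers are those with all $p_x\le2$. For them, an exceptional torsion sheaf is the top or the socle of a fibre of any given line bundle $L$. It is therefore not orthogonal to $L$. The proof of (3) then shows that $C_{-1,\sigma\sigma}$ is finite on $U$.

If some $p_x\ge3$, choose a simple $R\in\mathcal U_x$ different from the top and the socle of $L_x$. By Lemma 2, $R$ is orthogonal on both sides to every $L(n)$. The collection $(L[1],L(1),R)$ is Ext-exceptional.

Consider the open set given by (S3) and $\phi(L[1])>\phi(L(1))$. On it, $R$ and all $L(n)$ are semistable, by (S4). So all the genus $-1$ curves $\langle L(n),R\rangle$ are stable there. ∎

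## 5. Proof of Theorem B(1)

With two vertices there is only one curve. So let $Q$ be wild with three vertices. Let $\tau$ be the Auslander–Reiten translation of $\mathcal T$, so that $\chi(u,v)=-\chi(v,\tau u)$.

We use the following theorem [PT, R, T]. *There are $\rho>1$ and strictly positive vectors $y_\pm\in K_{\mathbb R}$ such that $\tau y_\pm=\rho^{\pm1}y_\pm$, and $\chi(M,y_\pm)\neq0\neq\chi(y_\pm,M)$ for every indecomposable $M$.*

Define $e\ne0$ by $\chi(u,v)-\chi(v,u)=\det(u,v,e)$. Then $\chi(v,e)=\chi(e,v)$ for all $v$, so $\tau e=-e$. Write
$$v=a(v)y_++b(v)y_-+c(v)e.$$
The form $\chi$ is $\tau$-invariant and nondegenerate. So its nonzero values on this basis are exactly $\chi(e,e)$, $\chi(y_-,y_+)$ and $\chi(y_+,y_-)=-\rho\chi(y_-,y_+)$. It follows that $(y_+,y_-)\ne0$, and that $a(M)b(M)\ne0$ for indecomposable $M$.

**There are finitely many $\tau$-orbits of curves of genus $l$.** Complete a generating pair to a full exceptional collection $(A,B,F)$, so that the curve is $F^\perp$. Then $\chi(F,-)=\pm\det([A],[B],-)$, and hence $|\chi(F,e)|=l+1$. This determines $|c(F)|$. The equation
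$$1=q(F)=a(F)b(F)(y_+,y_-)+c(F)^2q(e)$$
then determines $a(F)b(F)$. Apply a power of $\tau$ so that $1\le|a(F)|<\rho$. Now $[F]$ lies in a bounded subset of the lattice $K$, and (Q1) gives the claim.

Suppose $C_{l,\sigma\sigma}$ is infinite for some $l$. Then, for some exceptional $E$, infinitely many $\tau^nE$ are semistable. We show that
$$\operatorname{Im}\big(\overline{Z(y)}Z(e)\big)=0\quad\text{for }y=y_-\text{ or }y=y_+.\tag{6}$$
By (S1), this condition defines a closed nowhere dense set, so it finishes the proof.

By duality we may assume that infinitely many of these $n$ are negative. Put $y=y_-$. We may assume $Z(y)\ne0$. After shifting, we obtain semistable representations $E_i$ whose rays converge to $\mathbb R_{>0}y$.

Let $M$ be a semistable indecomposable representation. For large $i$, both $\chi(M,E_i)$ and $\chi(E_i,M)$ are nonzero, so $|\phi(M)-\phi(E_i)|\le1$. In particular the phases $\phi(E_i)$ are bounded. Pass to a subsequence with $\phi(E_i)\to\psi$. Then $Z(y)\in\mathbb R_{>0}\exp(\mathrm i\pi\psi)$, and every such $M$ satisfies
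$$\psi-1\le\phi(M)\le\psi+1.$$
If $M=\tau^{-j}P$ is preprojective, then $\chi(M,y)=\rho^{-j}\chi(P,y)>0$. So $\operatorname{Hom}(M,E_i)\ne0$ for large $i$, and $\phi(M)\le\psi$.

Now let $X$ be any preprojective representation. A stable object mapping nontrivially to $X$ is either preprojective or of the form $M[-1]$. A stable object receiving a nonzero map from $X$ has the form $M$ or $M[1]$. By (S2), $X\in\mathcal P[\psi-1,\psi]$.

So $\theta(v)=\operatorname{Im}(\overline{Z(y)}Z(v))$ is nonpositive on preprojectives. For every projective $P$ and every $j\ge0$,
$$0\ge\theta(\tau^{-j}P)=\rho^{-j}a(P)\theta(y_+)+(-1)^jc(P)\theta(e).$$
Letting $j\to\infty$ gives $c(P)\theta(e)=0$. The projectives span $K$, so $\theta(e)=0$. This is (6). ∎

## 6. Proof of Theorem B(2) and B(3)

Let $\mathcal W$ be a curve of genus $m-1\ge2$. Up to shift, its exceptional objects form a *helix* $(Y_j)_{j\in\mathbb Z}$. Each $(Y_j,Y_{j-1})$ is a strong generating pair, and there are triangles $Y_{j+1}\to Y_j^{m}\to Y_{j-1}$. The extension closure of $(Y_0,Y_{-1}[-1])$ is the category of representations of the $m$-Kronecker quiver. Its indecomposable preinjectives are the $Y_j$ with $j\ge0$.

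Let $\lambda>1$ satisfy $\lambda+\lambda^{-1}=m$. Then
$$[Y_j]=\lambda^j\omega+\lambda^{-j}\omega',\qquad q(\omega)=q(\omega')=0,\quad(\omega,\omega')=1.$$
Since $\lambda$ is irrational, no nonzero integral linear form on $K_0(\mathcal W)$ vanishes on $\omega$.

### 6.1. A criterion

**Proposition 6.** *Let $(G_1,G_2,Y_0,Y_{-1})$ be an exceptional collection in $\mathcal T$, where $(Y_j)$ is a helix as above. Assume that:*

- *$\operatorname{Hom}^*(G_1,G_2)=k^{l+1}[-1]$;*
- *$\operatorname{Hom}^*(G_i,Y_j)$ is concentrated in degree $1$ for $i=1,2$ and $j\gg0$;*
- *$e_i:=-\chi(G_i,\omega)>0$ for $i=1,2$.*

*Then $C_{l,\sigma\sigma}$ is infinite on a nonempty open set.*

*Proof.* Reindex the helix so that the second assumption holds for $j\ge-1$. Then $(G_1,G_2,Y_0,Y_{-1}[-1])$ is Ext-exceptional. Let $\mathcal A$ be its extension closure, and let $\mathcal A_G$ be that of $(G_1,G_2)$. We use the stability conditions of (S3).

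For $j\ge1$, let $\mathcal C_j$ be the right mutation of $\mathcal G=\langle G_1,G_2\rangle$ through $Y_j$. It is a curve of genus $l$. On classes, the mutation is
$$r_j(g)=g-\chi(g,Y_j)[Y_j].$$
So the $\mathcal C_j$ are pairwise distinct for large $j$. Up to shift, the exceptional objects of $\mathcal C_j$ are the universal extensions in $\mathcal A$
$$0\to\operatorname{Hom}^1(G,Y_j)^*\otimes Y_j\to E\to G\to0,$$
with $G\in\mathcal A_G$ exceptional. They satisfy $\operatorname{Hom}^*(E,Y_j)=0=\operatorname{Hom}^*(Y_{j-1},E)$.

*Subobjects of $E$.* As in the theory of semi-invariants [S], these two vanishings constrain the subobjects of $E$. Let $N\subset E$ in $\mathcal A$. The projection $\pi:\langle\mathcal G,\mathcal W\rangle\to\mathcal G$ killing $\mathcal W$ sends $\mathcal A$ to $\mathcal A_G$. So $\pi N$ is a subobject of $G$. Write
$$[N]=r_j[\pi N]+a[Y_j]-b[Y_{j-1}].\tag{7}$$
Then $a=\chi(N,Y_j)=-\chi(E/N,Y_j)$ and $b=-\chi(Y_{j-1},N)$.

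On $\mathcal A$, the functors $\operatorname{Hom}^*(-,Y_j)$ and $\operatorname{Hom}^*(Y_{j-1},-)$ are concentrated in degrees $0$ and $1$, because this holds on the four simples. Moreover $\operatorname{Hom}(E/N,Y_j)=0=\operatorname{Hom}(Y_{j-1},N)$. Hence $a,b\ge0$.

Put $\eta_j=Z(Y_j)$ and $\zeta_i=Z(r_j[G_i])$. Suppose that
$$\arg\eta_j<\arg\zeta_2<\arg\zeta_1<\arg\eta_{j-1}.\tag{8}$$
Write $z\wedge z'=\operatorname{Im}(\bar zz')$ and $\theta(v)=Z(E)\wedge Z(v)$. Applying (S4) to $Z\circ r_j$ gives $\theta(r_j[\pi N])\le0$. Since $\arg Z(E)$ lies between $\arg\zeta_2$ and $\arg\zeta_1$, we have $\theta(Y_j)<0<\theta(Y_{j-1})$. By (7), $\theta(N)\le0$. So $E$ is semistable, and (8) implies that $\mathcal C_j$ is stable.

*Achieving (8).* By the helix recursion, $D=\eta_j\wedge\eta_{j-1}$ is independent of $j$. It equals $Z(Y_{-1}[-1])\wedge Z(Y_0)$. Put $t_i=\big(Z(\omega)\wedge Z(G_i)\big)/e_i$. Using
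$$\eta_j=\lambda^jZ(\omega)+O(\lambda^{-j}),\qquad \zeta_i=Z(G_i)+\big(\lambda^je_i+O(\lambda^{-j})\big)\eta_j,$$
where the coefficient of $\eta_j$ is real, we find
$$\begin{aligned}
\eta_j\wedge\zeta_2&=\lambda^je_2t_2+O(1),\\
\zeta_2\wedge\zeta_1&=\lambda^{2j}e_1e_2(t_1-t_2)+O(1),\\
\zeta_1\wedge\eta_{j-1}&=\lambda^{j-1}e_1(\lambda D-t_1)+O(1).
\end{aligned}$$
So (8) holds for all large $j$ whenever
$$0<t_2<t_1<\lambda D.$$
This condition is open. To satisfy it, first choose the charges of $Y_0$ and $Y_{-1}[-1]$ so that $D>0$. Then $Z(\omega)$ lies in the open upper half-plane. Now take $Z(G_1)$ and $Z(G_2)$ to be suitable small positive multiples of a vector of larger argument. ∎

**Proof of B(3).** Take $l+1$ arrows $1\to2$, one arrow $1\to3$, one arrow $2\to3$, and three arrows $3\to4$. Let $G_1,G_2$ be the simples at $1,2$. Let the $Y_j$, $j\geq 0$, be the preinjectives of the subquiver on $\{3,4\}$. The hypotheses of Proposition 6 hold, with $e_1=e_2$ equal to the coordinate of $\omega$ at vertex $3$. ∎

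### 6.2. The criterion applies to every wild quiver with at least four vertices

**Lemma 7.** *Let $Q$ be connected with four vertices. Let $\mathcal T=\langle\mathcal G,\mathcal W\rangle$ be a semiorthogonal decomposition into curves of genus at least $2$, and let $\omega$ be attached to $\mathcal W$ as above. Then $\chi(g,\omega)\ne0$ for every nonzero $g\in K_0(\mathcal G)_{\mathbb R}$ with $q(g)\le0$.*

*Proof.* Let $W$ be the Weyl group and $\alpha_i$ the simple roots. Consider the closed $W$-invariant cone
$$\mathcal I=\{v\in K_{\mathbb R}:wv\ge0\text{ for all }w\in W\}.$$
It contains the positive imaginary roots.

By Kac's theorem [K], the dimension vectors of indecomposables are the positive roots. Apply this first to a generalized Kronecker quiver and then to $Q$. It shows that every nonzero vector with $q\le0$ in $K_0(\mathcal G)$ or $K_0(\mathcal W)$ is an imaginary root of $Q$. Since $\mathcal I$ is closed, we may assume $g\in\mathcal I$ after changing its sign. We also choose an integral $\beta\in K_0(\mathcal W)\cap\mathcal I$ with $q(\beta)<0$.

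Suppose $\chi(g,\omega)=0$. By semiorthogonality, $(g,\omega)=0$. So $g=g_0+t\omega$, with $g_0$ orthogonal to $K_0(\mathcal W)$ for the symmetric form. Here $g_0\neq0$ and $q(g_0)=q(g)\le0$.

The product of the reflections in $[Y_0]$ and $[Y_1]$ lies in $W$. It fixes $g_0$ and multiplies $\omega$ by $\lambda^{\pm2}$. Applying its powers to $g$ and taking a limit gives $g_0\in\mathcal I$.

Move $\beta$ and $g_0$ by a common element of $W$ that minimizes the height of $\beta$. Then $(\beta,\alpha_i)\le0$ for all $i$. Since $(\beta,g_0)=0$, equality holds on $\operatorname{supp}g_0$.

As $q(g_0)\le0$, this support contains an extended Dynkin subgraph. Let $I$ be its vertex set and $d$ its null root. Then $|I|\ge2$ and $(d,\beta)=0$. Moreover $(d,\alpha_i)\le0$ for all $i$, with strict inequality on the set $\partial I$ of vertices outside $I$ adjacent to $I$. Hence $\operatorname{supp}\beta$ misses $\partial I$.

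Since $q(\beta)<0$, there is $i_0\in\operatorname{supp}\beta$ with $(\beta,\alpha_{i_0})<0$. Then $i_0\notin I$. The component $J$ of $\operatorname{supp}\beta$ containing $i_0$ has at least two vertices. It misses $\partial I$, and hence also $I$. Since $Q$ is connected, $\partial I\neq\emptyset$. So $I$, $\partial I$ and $J$ contain at least five distinct vertices, a contradiction. ∎

**Proof of B(2).** By [DHKK, Proposition 3.34] (see also [DK3]), every wild connected quiver has a curve $\mathcal X$ of some genus $m-1\ge2$. Let $(X_j)$ be its helix.

*Step 1: a connected subcategory of rank four.* The category $\mathcal T$ has no nontrivial orthogonal decomposition. So by (Q1) there is an exceptional $B\in\mathcal X^\perp$ with $\operatorname{Hom}^*(B,\mathcal X)\ne0$. Likewise, there is an exceptional $A\in\langle B,\mathcal X\rangle^\perp$ with $\operatorname{Hom}^*(A,\langle B,\mathcal X\rangle)\ne0$. Then $\langle A,B,\mathcal X\rangle$ is the derived category of a connected quiver with four vertices.

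By (Q2), $\chi(B,-)$ is nonzero on $K_0(\mathcal X)$. If $\chi(A,-)$ vanishes there, then $\chi(A,B)\ne0$. In that case replace $(A,B)$ by the mutated pair, with classes $[B]$ and $[A]-\chi(A,B)[B]$. So we may assume both forms are nonzero on $K_0(\mathcal X)$. Then $a_j=\chi(A,X_j)$ and $b_j=\chi(B,X_j)$ satisfy $|a_j|,|b_j|\to\infty$ as $j\to\infty$.

*Step 2: two curves of large genus.* Mutate $(A,B,X_j,X_{j-1})$ to $(A,X_j,B',X_{j-1})$, where $[B']=[B]-b_j[X_j]$. Put
$$\mathcal G=\langle A,X_j\rangle,\qquad\mathcal W=\langle B',X_{j-1}\rangle.$$
Since $\chi(B',X_{j-1})=b_{j-1}-mb_j=-b_{j+1}$, their genera are $l=|a_j|-1$ and $|b_{j+1}|-1$. The pairing $\chi$ on $K_0(\mathcal G)\times K_0(\mathcal W)$ has determinant
$$\det\begin{pmatrix}\chi(A,B)-a_jb_j&a_{j-1}\\-b_j&m\end{pmatrix}=m\chi(A,B)-a_{j+1}b_j.$$
Fix $j$ so large that this is nonzero and both genera are at least $2$. The genus $l$ can be made arbitrarily large. It remains to verify the hypotheses of Proposition 6.

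*Step 3: choosing $G_1$ and $G_2$.* Let $(Y_n)$ and $\omega$ belong to $\mathcal W$. Let $(H_s)$ be the helix of $\mathcal G$, with $[H_s]=\mu^s\gamma+\mu^{-s}\gamma'$ and $\mu>1$. Nondegeneracy of the pairing gives $\chi(H_s,\omega)\ne0$ for all $s$.

On the segment from $\gamma$ to $-\gamma'$ we have $q\le0$. By Lemma 7, $\chi(-,\omega)$ does not vanish on this segment. So $\chi(\gamma,\omega)$ and $\chi(\gamma',\omega)$ have opposite signs. Hence $\chi(H_s,\omega)$ and $\chi(H_{s-1},\omega)$ have opposite signs for some $s$. Put
$$G_1=H_s,\qquad G_2=H_{s-1}[-1].$$
Then $\operatorname{Hom}^*(G_1,G_2)=k^{l+1}[-1]$, and the two numbers $\chi(G_i,\omega)$ have the same sign.

We have $\operatorname{Hom}(Y_n,Y_{n'})\ne0$ for $n\ge n'\ge0$. So for large $n$ the $Y_n$ all lie in one shift of $\operatorname{rep}Q$. Then $\operatorname{Hom}^*(G_i,Y_n)$ is confined to two fixed consecutive degrees. By (Q2), for large $n$ it occupies a single degree $d_i$, whose parity is fixed by the sign of $\chi(G_i,\omega)$. Thus $d_i$ is independent of $n$, and $d_1\equiv d_2\pmod2$.

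If $d_1\ne d_2$, the triangle $G_2\to H_{s+1}\to G_1^{l+1}$ would make $\operatorname{Hom}^*(H_{s+1},Y_n)$ nonzero in both degrees, contradicting (Q2). So $d_1=d_2$. After a common shift of $G_1$ and $G_2$, we have $d_1=d_2=1$ and $-\chi(G_i,\omega)>0$. Proposition 6 now applies. ∎
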